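\documentclass{article}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ }{\hspace*{\fill}$\Box$\medskip}

\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\title{The quasi-shuffle adjunction: an equalizer approach.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algebra morphism from a conilpotent Hopf algebra $H$ to an algebra $A$ lifts uniquely to a Hopf algebra morphism from $H$ to the quasi-shuffle algebra $QSh(A)$. This theorem underlies the approach to renormalization of Menous and Patras. We give a proof in which the lift is a composite of algebra morphisms, so that it never has to be evaluated on a product: $H$ is identified with the equalizer of two algebra morphisms defined on $H\otimes QSh(A)$, and the lift is a projection. The quasi-shuffle product enters only through its defining recursion. The same device shows that the Birkhoff factors of a character are characters.
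\end{abstract}

\section*{Introduction.}

Since the work of Connes and Kreimer \cite{CK}, renormalization has been understood as the factorization of a character of a Hopf algebra $H$ with values in an algebra of amplitudes $A$. Menous and Patras \cite{MP}, continuing \cite{Men}, showed that this factorization can be computed once and for all on the quasi-shuffle algebra $QSh(A)$ and then transported to $H$. The transport rests on their main theorem \cite[Thm.~1]{MP}, the natural bijection
\[
\Hom_{Alg}(H,A)\cong \Hom_{Hopf}(H,QSh(A))\qquad (H\text{ conilpotent}),
\]
which goes back, in an equivalent form, to Newman and Radford \cite{NR}.

The lift $\tilde\varphi$ of an algebra morphism $\varphi$ is given by a classical formula \cite[Ch.~XII]{Sw}, and the point of the theorem is that it is multiplicative. We know of two earlier ways to prove this. The first expands $\tilde\varphi(hg)$ and the product of $\tilde\varphi(h)$ and $\tilde\varphi(g)$, and matches the terms by means of increasing injections and quasi-shuffles; see \cite{MP} and, recently, \cite[\S1]{Moz}. The second, which is the shorter, regards these two expressions as coalgebra morphisms on $H\otimes H$, computes their projections on $A$, and concludes by cofreeness; see Foissy \cite[Prop.~3.5]{Foi} and, for quasi-symmetric functions, \cite[Thm.~4.1]{ABS}. It requires two preliminary results: that the quasi-shuffle product is a morphism of coalgebras, and that $H\otimes H$ is conilpotent.

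The proof given here needs neither of these results, and makes no comparison of the two expressions. Its idea is as follows. The recursion defining the quasi-shuffle product says that a certain map $D:QSh(A)\to A\otimes QSh(A)$ is an algebra morphism. So is $\rho=(\Id\otimes\varphi)\circ\Delta$. The solutions of
\[
(\Id\otimes D)z=(\rho\otimes\Id)z,\qquad z\in H\otimes QSh(A),
\]
therefore form a subalgebra $E$. The equation gives each homogeneous component of $z$ in terms of the previous one, so taking the constant term is an isomorphism $E\cong H$. The lift is the composite
\[
H\cong E\subset H\otimes QSh(A)\longrightarrow QSh(A).
\]
The uniqueness of the lift is read off from the same equation. The compatibility of quasi-shuffles with deconcatenation, an input of the second proof above, becomes a special case.

The ingredients have precedents. The multiplicativity of $D$ is a form of the known Leibniz rule for left shifts of quasi-shuffles, see e.g.\ \cite[\S5.3.2]{DEG}. The space $E$ is a variant of the cotensor product \cite{MM}, and the model for the argument is the familiar proof, by a differential equation, that the exponential of a derivation is multiplicative. The one-line verification that $\tilde\varphi$ respects coproducts is the usual one. We have not found the adjunction proved in this way elsewhere.

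Section \ref{s:not} fixes the notation and Section \ref{s:D} introduces $D$. The theorem is proved in Section \ref{s:adj}. Section \ref{s:ren} recovers the renormalization formulas of \cite{MP}, and Section \ref{s:ex} gives two examples.

\section{Notation and conilpotent Hopf algebras}\label{s:not}

The ground field $k$ is arbitrary. Algebras are associative and, unless otherwise stated, algebras and their morphisms are unital. Tensor products of algebras carry the factorwise product. We write $\eta$ for counits and $\Delta h=h_{(1)}\otimes h_{(2)}$ for coproducts, with summation understood. The iterated coproducts are $\Delta^{[n]}:H\to H^{\otimes n}$, with $\Delta^{[0]}=\eta$ and $\Delta^{[1]}=\Id$.

Let $H$ be a bialgebra, $H^+=\ker\eta$, and $P(h)=h-\eta(h)1$. On $H^+$, the maps $P^{\otimes n}\circ\Delta^{[n]}$ ($n\geq1$) are the iterated reduced coproducts. The bialgebra is \emph{conilpotent} if each $h$ is killed by these maps for all large $n$. It then has an antipode, and bialgebra morphisms between Hopf algebras always commute with the antipodes \cite{Sw}. From now on $H$ is conilpotent.

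For an algebra $A$, let $\U(H,A)$ be the set of linear maps $\varphi:H\to A$ with $\varphi(1)=1_A$. For such a map we put
\[
\varphi'=\varphi\circ P=\varphi-1_A\,\eta,\qquad
\varphi^{[n]}=\varphi'^{\otimes n}\circ\Delta^{[n]}:H\to A^{\otimes n}\quad(n\geq0).
\]
By conilpotency, $\varphi^{[n]}(h)=0$ for large $n$. By the coalgebra axioms,
\begin{equation}\label{e:cut}
\varphi^{[p+q]}(h)=\varphi^{[p]}(h_{(1)})\otimes\varphi^{[q]}(h_{(2)})\qquad(p,q\geq0).
\end{equation}

\section{The algebra $QSh(A)$ and the map $D$.}\label{s:D}

We abbreviate $T=QSh(A)=\bigoplus_{n\geq0}A^{\otimes n}$. Tensors are written as words $a_1\dots a_n$. The empty word $1$ is distinct from the letter $1_A$, and the product of $A$ is written $a\cdot b$. The counit $\eta$ is the coefficient of the empty word, and the coproduct is deconcatenation:
\[
\Delta(a_1\dots a_n)=\sum_{i=0}^n a_1\dots a_i\otimes a_{i+1}\dots a_n .
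\]
The quasi-shuffle product $\star$ has unit $1$ and is defined, for letters $a,b$ and words $v,w$, by
\begin{equation}\label{e:rec}
av\star bw=a(v\star bw)+b(av\star w)+(a\cdot b)(v\star w).
\end{equation}
The right-hand side has no constant term, so $\eta$ is multiplicative. These operations make $T$ a conilpotent Hopf algebra \cite{NR,Hof}. This gives the theorem its meaning, but will not be used to prove it (see Example \ref{x:hopf}).

As in \cite{MP}, let $j:T\to A$ send $1$ to $1_A$, a letter to itself, and longer words to $0$. We set $D=(j\otimes\Id)\circ\Delta:T\to A\otimes T$, that is,
\[
D(1)=1_A\otimes1,\qquad D(av)=1_A\otimes av+a\otimes v .
\]

\begin{lemma}\label{l:D}
The maps $D$ and $j=(\Id\otimes\eta)\circ D$ are algebra morphisms.
\end{lemma}

\begin{proof}
The map $D$ preserves the unit, and
\[
D(av)D(bw)=1_A\otimes(av\star bw)+a\otimes(v\star bw)+b\otimes(av\star w)+(a\cdot b)\otimes(v\star w),
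\]
which is $D(av\star bw)$ by (\ref{e:rec}).
\end{proof}

\section{The universal property}\label{s:adj}

For $\varphi\in\U(H,A)$, define $\tilde\varphi=\sum_{n\geq0}\varphi^{[n]}:H\to T$. The sum is finite on each element.

\begin{theorem}\label{t:main}
For every conilpotent Hopf algebra $H$ and every unital associative algebra $A$, the map $\Psi\mapsto j\circ\Psi$ is a bijection
\[
\Hom_{Hopf}(H,QSh(A))\longrightarrow\Hom_{Alg}(H,A),
\]
natural in $H$ and $A$. Its inverse is $\varphi\mapsto\tilde\varphi$.
\end{theorem}

To $\varphi\in\U(H,A)$ we associate the map $\rho=(\Id\otimes\varphi)\circ\Delta:H\to H\otimes A$ and the space
\[
E=\{z\in H\otimes T\ ;\ (\Id\otimes D)z=(\rho\otimes\Id)z\ \text{ in } H\otimes A\otimes T\}.
\]

\begin{lemma}\label{l:E}
The map $\Id\otimes\eta:E\to H$ is bijective, with inverse $\sigma(h)=h_{(1)}\otimes\tilde\varphi(h_{(2)})$.
\end{lemma}

\begin{proof}
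Write $z=\sum z_n$ with $z_n\in H\otimes A^{\otimes n}$, so that $z_0=(\Id\otimes\eta)z$. We have $\rho(h)=h\otimes1_A+\rho'(h)$, where $\rho'(h)=h_{(1)}\otimes\varphi'(h_{(2)})$. Both sides of the equation defining $E$ thus contain the tensor obtained from $z$ by inserting $1_A$ in the middle. Once it is cancelled, the equation reads
\[
z_{n+1}=(\rho'\otimes\Id)z_n\qquad(n\geq0).
\]
By (\ref{e:cut}), the only solution with $z_0=h$ is $z_n=h_{(1)}\otimes\varphi^{[n]}(h_{(2)})$, and it vanishes for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\varphi:H\to A$ be an algebra morphism.

(a) \emph{$\tilde\varphi$ is an algebra morphism.} The space $E$ is the equalizer of the algebra morphisms $\Id\otimes D$ and $\rho\otimes\Id$, hence a subalgebra of $H\otimes T$. So $\sigma$, the inverse of the algebra morphism $\Id\otimes\eta:E\to H$, is an algebra morphism, and so is $\tilde\varphi=(\eta\otimes\Id)\circ\sigma$.

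(b) \emph{$\tilde\varphi$ is a coalgebra morphism and $j\circ\tilde\varphi=\varphi$.} Summing (\ref{e:cut}) over $p,q$ gives $\Delta\circ\tilde\varphi=(\tilde\varphi\otimes\tilde\varphi)\circ\Delta$. The terms of length $0$ and $1$ give $\eta\circ\tilde\varphi=\eta$ and $j\circ\tilde\varphi=1_A\,\eta+\varphi'=\varphi$.

(c) \emph{No other map satisfies} (b). If $\Psi$ does, then $D\circ\Psi=(\varphi\otimes\Psi)\circ\Delta$. Hence $h_{(1)}\otimes\Psi(h_{(2)})$ belongs to $E$ and has constant term $h$, so it equals $\sigma(h)$. Applying $\eta\otimes\Id$ gives $\Psi=\tilde\varphi$.

Conversely, $j\circ\Psi$ is an algebra morphism whenever $\Psi$ is, by Lemma \ref{l:D}. This proves bijectivity. Naturality in $H$ is clear. Naturality in $A$ holds because an algebra morphism $l$ acts letter by letter, so that $j\circ QSh(l)=l\circ j$.
\end{proof}

Notice that (b) and (c) hold for every $\varphi\in\U(H,A)$, multiplicative or not.

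The nonunital statement of \cite{NR} and the embedding theorem \cite[Thm.~2]{MP} follow at once. The formulas of Section \ref{s:D} define $QSh(B)$ for a nonunital algebra $B$ as well, as a Hopf subalgebra of $QSh(k\oplus B)$.

\begin{corollary}
Morphisms of nonunital algebras $H^+\to B$ correspond bijectively to Hopf algebra morphisms $H\to QSh(B)$. The identity of $H^+$ corresponds to an embedding $\iota:H\to QSh(H^+)$.
\end{corollary}

Indeed, take $A=k\oplus B$. The formulas $\tilde\varphi=\sum\varphi^{[n]}$ and $\varphi=j\circ\tilde\varphi$ show that $\varphi(H^+)\subset B$ if and only if $\tilde\varphi(H)\subset QSh(B)$. For $B=H^+$ we have $A=H$ and $j\circ\iota=\Id$, so $\iota$ is injective.

\section{The semigroup action and renormalization.}\label{s:ren}

We now derive the applications to renormalization, which are not needed for Theorem \ref{t:main}. The convolution of maps with values in $A$ is $(f\ast g)(h)=f(h_{(1)})\cdot g(h_{(2)})$.

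\begin{definition}
For $f\in\U(T,A)$ and $\varphi\in\U(H,A)$, we set $f\odot\varphi=f\circ\tilde\varphi\in\U(H,A)$.
\end{definition}

This is the operation of \cite{MP}, since $\tilde\varphi$ is $\iota$ followed by the letterwise application of $\varphi$.

\begin{proposition}\label{p:act}
For $f,g\in\U(T,A)$ and $\varphi\in\U(H,A)$,
\[
j\odot\varphi=\varphi,\qquad f\odot j=f,\qquad (f\odot g)\odot\varphi=f\odot(g\odot\varphi),\qquad
(f\ast g)\odot\varphi=(f\odot\varphi)\ast(g\odot\varphi).
\]
\end{proposition}

Indeed, the first and last identities follow from (b). By (c), the lift of $j$ is $\Id$ and the lift of $g\odot\varphi$ is $\tilde g\circ\tilde\varphi$, which gives the other two.

Assume now that $A=A_+\oplus A_-$ is a direct sum of two subalgebras, which need not contain $1_A$. Equivalently, the projections $p_\pm$ are idempotent Rota--Baxter operators. A \emph{Birkhoff decomposition} of $\varphi\in\U(H,A)$ is a pair $\varphi_\pm\in\U(H,A)$ with $\varphi_\pm(H^+)\subset A_\pm$ and $\varphi_-\ast\varphi=\varphi_+$. Following \cite{Men,MP}, define $j_\pm\in\U(T,A)$ by $j_\pm(va)=\pm p_\pm(j_-(v)\cdot a)$, that is,
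\[
j_\pm(a_1\dots a_r)=\pm(-1)^{r-1}\,p_\pm\bigl(p_-(\cdots p_-(p_-(a_1)\cdot a_2)\cdots)\cdot a_r\bigr).
\]
Since $(j_-\ast j)(va)=j_-(va)+j_-(v)\cdot a=j_+(va)$, this is a Birkhoff decomposition of $j$.

\begin{theorem}[\cite{CK,MP}]
Every $\varphi\in\U(H,A)$ has exactly one Birkhoff decomposition, namely $\varphi_\pm=j_\pm\odot\varphi$. If $A$ is commutative and $\varphi$ is an algebra morphism, then so are $\varphi_+$ and $\varphi_-$.
\end{theorem}

The last assertion is usually proved by an induction using the Rota--Baxter identity. We replace it by the device of Section \ref{s:adj}, applied to a space suggested by the Grassmannian description of Birkhoff factorization \cite{PS}.

\medskip
\begin{proof}
The pair $j_\pm\odot\varphi$ is a Birkhoff decomposition by Proposition \ref{p:act} and the inclusion $\tilde\varphi(H^+)\subset T^+$.

Define an endomorphism of $A\otimes H$ by $R(a\otimes h)=a\cdot\varphi(h_{(1)})\otimes h_{(2)}$. Let $F$ be the space of triples $(h,z_-,z_+)$ in $H\times(A\otimes H)\times(A\otimes H)$ such that
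\[
z_\pm-1_A\otimes h\in A_\pm\otimes H,\qquad Rz_-=z_+ .
\]
Any Birkhoff decomposition gives a section of the first projection $F\to H$, namely
\[
\tau(h)=\bigl(h,\ \varphi_-(h_{(1)})\otimes h_{(2)},\ \varphi_+(h_{(1)})\otimes h_{(2)}\bigr).
\]
This projection is also injective. For if $h=0$, applying $p_-\otimes\Id$ to $Rz_-=z_+$ gives $z_-=Kz_-$, where
\[
K(a\otimes g)=-p_-\bigl(a\cdot\varphi'(g_{(1)})\bigr)\otimes g_{(2)} .
\]
Now $K^n(a\otimes g)$ depends linearly on $\varphi^{[n]}(g_{(1)})\otimes g_{(2)}$, which vanishes for large $n$. Hence $z_-=0$ and $z_+=0$.

So $\tau$ is the inverse of the projection. Since $\varphi_\pm$ are obtained from its components by applying $\Id\otimes\eta$, the decomposition is unique. If $A$ is commutative and $\varphi$ is an algebra morphism, then $R$ is an algebra morphism. As $A_\pm$ are subalgebras, $F$ is then a subalgebra. Thus $\tau$ is an algebra morphism, and so are $\varphi_\pm$.
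\end{proof}

\section{Taylor's formula, deconcatenation}\label{s:ex}

We close with two instances of Lemma \ref{l:E}.

\begin{example}[Taylor's formula]\rm
Let $k$ have characteristic $0$, let $A=k[\varepsilon]/(\varepsilon^2)$, and let $\varphi=\eta+\varepsilon\delta$ be an algebra morphism. Then $\partial=(\Id\otimes\delta)\circ\Delta$ is a derivation of $H$. Sending the word $\varepsilon\dots\varepsilon$ of length $n$ to $t^n/n!$ identifies $QSh(k\varepsilon)$ with $k[t]$. The algebra $E$ becomes the algebra of solutions of $dz/dt=\partial z$ in $H[t]$, and $\sigma=\exp(t\partial)$. Step (a) is then the classical argument mentioned in the introduction.
\end{example}

\begin{example}[The Hopf algebra $QSh(A)$]\label{x:hopf}\rm
Lemma \ref{l:E} and steps (b), (c) use only the conilpotent coalgebra $H$ with its element $1$. Step (a) uses in addition only that $\rho$ is multiplicative, and not that the products are associative. We may therefore take $H=T$ and $\varphi=j$ without knowing that $T$ is a bialgebra. Then $\tilde\varphi=\Id$ and $\sigma=\Delta$, while $\rho(va)=va\otimes1_A+v\otimes a$ is the mirror image of $D$.

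Unfolding (\ref{e:rec}) writes $v\star w$ as a sum over all ways of placing the letters of $v$ and of $w$, in order, in a row of nonempty boxes, with at most one letter of each word in a box. A box containing $a$ from $v$ and $b$ from $w$ is read as $a\cdot b$. This description is invariant under reversal of the words, so the mirror image of (\ref{e:rec}) holds, and $\rho$ is multiplicative as in Lemma \ref{l:D}. By (a), deconcatenation is multiplicative.

Associativity then follows in the usual way. The two triple products are coalgebra morphisms from the graded connected coalgebra $T^{\otimes3}$ to $T$. They have the same composite with $j$, by Lemma \ref{l:D} and the associativity of $A$, so they coincide by (c).
\end{example}

\end{document}
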